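\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\no}{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical short pulses]{Global smooth solutions of the 3D isothermal Navier--Stokes equations with supercritical short pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric flows of an isothermal gas with constant viscosity in $\R^3$, the center included. We show that a lower bound on the effective velocity $\vv u-\na\Delta^{-1}(\rho-1)$ is enough to prevent implosion. If its radial component is initially at least $-1/20$, the solution stays smooth for a unit time, however large the density and the outward velocity are. The solution is global if, in addition, the energy is small or the data are concentrated near the center with small momentum. Its density then obeys a bound independent of the data at every positive time. As an application, radial short pulses of width $\delta\ll1$ and density $\delta^{-\alpha}$, of the form introduced by He, Xu and Zhang, are globally regular for all $\alpha<2$. The scaling-critical exponent is $\alpha=1$. Beyond it the Mach and Reynolds numbers of the pulses tend to infinity, and for $\alpha>5/3$ so does their energy. The main tool is a minimum principle with a nonlocal barrier built from the enclosed mass.
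\end{abstract}

\maketitle

\section{Introduction}

This paper is about large smooth solutions of the isothermal compressible Navier--Stokes system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho\vv u)=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\p_t(\rho\vv u)+\dv(\rho\vv u\otimes\vv u)-\Delta\vv u+\na\rho=\vv 0,\\
&(\rho,\vv u)|_{t=0}=(\rho_0,\vv u_0),\qquad \lim_{|x|\to\infty}\rho(t,x)=1,
\end{aligned}\right.
\end{equation}
where $\rho>0$ is the density and $\vv u$ is the velocity. We consider radial flows,
\[
\rho=\rho(t,r),\qquad \vv u=u(t,r)\frac xr,\qquad r=|x|.
\]
For such flows $\Delta\vv u=\na\dv\vv u$. A change of units therefore reduces any viscous term $\mu\Delta\vv u+\mu'\na\dv\vv u$ with $\nu\eqdef\mu+\mu'>0$, any pressure $c^2\rho$ and any far-field density $\bar\rho>0$ to \eqref{CNS}. Velocities are then measured in units of $c$, and times in units of $\nu/(c^2\bar\rho)$.

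\subsection{A short review of earlier work}

$\bullet$ Local smooth solutions go back to Nash \cite{Nash}, and global ones near equilibrium to Matsumura and Nishida \cite{MN}. The smallness assumption was later placed in critical Besov spaces \cite{Dan00,Haspot,GSY}, or on the energy, with a threshold depending on the size of the density and of the velocity \cite{HLX}. Recent results \cite{Wen,XZ} use quantities invariant under the exact scaling of the system, which was studied by Lei and Xin \cite{LX}.

$\bullet$ For large data, global weak solutions were obtained in \cite{Lions,FNP}. In the radial case they were obtained by Hoff \cite{Hoff92} for the isothermal gas, and by Jiang and Zhang \cite{JZ} for the pressure $\rho^\gamma$, $\gamma>1$. Radial solutions in an annulus stay regular \cite{CK}, so the difficulty lies at the center. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} showed that implosion does occur there for a range of $\gamma>1$. See \cite{BCG,CGSS} for positive far-field density and for non-radial data.

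$\bullet$ Large smooth solutions are available when the viscosity depends suitably on the density. We mention \cite{VK} in the plane, and \cite{CZZ,HM,HL} for radial flows with Bresch--Desjardins viscosities. These proofs rely on estimates that are absent for constant viscosity.

\subsection{Supercritical short pulse data}

Motivated by the work of Christodoulou \cite{Chr}, He, Xu and Zhang \cite{HXZ} introduced short pulse data for the barotropic system. For $\gamma=1$ their model example is
\begin{equation}\label{pulse}
\rho_0=1+\delta^{-\alpha}\varphi\Big(\frac x\delta\Big),\qquad
\vv u_0=\delta^{1-\alpha}(\na\Delta^{-1}\varphi)\Big(\frac x\delta\Big)+\delta^{1-\frac\alpha2}\vv v\Big(\frac x\delta\Big),
\end{equation}
where $0<\delta\le1$, and $\varphi\ge0$ and $\vv v$ are Schwartz functions. They asked whether such a bump of density leads to a singularity. They proved global regularity, without symmetry, for $\alpha\le\frac{2\gamma}{1+2\gamma}=\frac23$ under a smallness condition on the profile.

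The equations are invariant under
\[
(\rho,\vv u)(t,x)\longmapsto(\kappa\rho,\vv u)(\kappa t,\kappa x),
\]
which multiplies the far-field density by $\kappa$. For \eqref{pulse} with $\varphi\not\equiv0$, the natural invariant quantities have the sizes
\[
\|\vv u_0\|_{L^\infty}\sim\|\rho_0-1\|_{L^3}\sim\delta^{1-\alpha},\qquad \int_0^\infty\rho_0|u_0|\,dr\sim\delta^{2-2\alpha}\quad(\alpha>0,\ \delta\to0).
\]
The first is the Mach number and the last is the Reynolds number. Thus $\alpha=1$ is critical. For $\alpha>1$ the pulse is a hypersonic, almost inviscid explosion, and it cannot be treated as a small solution. Its kinetic energy is of order $\delta^{5-3\alpha}$. This leads to two questions.

\smallskip
{\bf (Q1)} Do the pulses \eqref{pulse} stay smooth in the supercritical range $\alpha>1$?

{\bf (Q2)} Is there a condition that prevents implosion without limiting the size of the data?
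\smallskip

We answer both for radial isothermal flows, the first one up to $\alpha=2$.

\subsection{Main results and ideas of the proof}

We call the data \emph{admissible} if they are radial, $\inf\rho_0>0$, and $(\rho_0-1,\vv u_0)\in H^k(\R^3)$ for all $k$. The lifespan of the corresponding smooth solution is denoted by $T^*$. We set
\begin{equation}\label{defs}
m\eqdef\int_0^r\rho\, s^2\,ds,\qquad N\eqdef u-\frac m{r^2},\qquad w\eqdef N+\frac r3 .
\end{equation}
Thus $4\pi m$ is the enclosed mass, and $w$ is the radial component of the effective velocity $\vv u-\na\Delta^{-1}(\rho-1)$. The energy is
\[
\cE(t)\eqdef\int_0^\infty e\,r^2\,dr,\qquad e\eqdef\frac12\rho u^2+h(\rho),\qquad h(\rho)\eqdef\rho\ln\rho-\rho+1 .
\]
We also write $\sigma(t)\eqdef\min\{t,1\}$.

\subsubsection{Main result (I): a one-sided bound for the lifespan}

\begin{theorem}\label{thm1}
Let $(\rho_0,\vv u_0)$ be admissible, and assume that
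\begin{equation}\label{onesided}
w_0(r)\ge-\frac1{20}\qquad\text{for all }r>0 .
\end{equation}
Then $T^*>1$. For $0<t\le1$ and $r>0$,
\begin{equation}\label{main-est}
N(t,r)\ge-\min\Big\{\frac14+2r,\ \frac{25\,r}{\sigma(t)}\Big\},\qquad \frac{3m(t,r)}{r^3}\le\frac{76}{\sigma(t)} .
\end{equation}
\end{theorem}

\begin{rmk}
No upper bound on $\rho_0$, $u_0$ or $\cE(0)$ is assumed. The quantity $3m/r^3$ is the mean density in the ball of radius $r$. In physical units the hypothesis reads $w_0\ge-c/20$ and the conclusion is $T^*>\nu/(c^2\bar\rho)$, so the statement is scale invariant.
\end{rmk}

\subsubsection{Main result (II): global well-posedness and dynamic behavior}

\begin{theorem}\label{thm2}
There are absolute constants $\e_0,C>0$ with the following property. Let $(\rho_0,\vv u_0)$ be admissible and satisfy \eqref{onesided}. Assume one of the following two conditions.
\begin{enumerate}
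\item[(a)] $\cE(0)\le\e_0$.
\item[(b)] For some $\lambda\in(0,\e_0]$ one has $m_0(\lambda)\le\lambda^3$, $\frac12\le\rho_0(r)\le2$ for $r\ge\lambda$, and
\begin{equation}\label{hyp-b}
\int_\lambda^\infty e_0\,r^2\,dr\le\lambda,\qquad \int_0^\infty\frac{\rho_0|u_0|\,r^2}{(r+\lambda)^2}\,dr\le\e_0 .
\end{equation}
\end{enumerate}
Then $T^*=\infty$, and \eqref{main-est} holds for all $t>0$. Moreover:
\begin{enumerate}
\item {\bf (Density)} We have
\begin{equation}\label{density}
\|\rho(t)\|_{L^\infty}\le\exp\big(C\sigma(t)^{-\frac43}\big)\qquad\text{for all }t>0,
\end{equation}
and $\|\rho(t)-1\|_{L^\infty}\to0$ as $t\to\infty$.
\item {\bf (Energy)} In case {\rm(b)}, $\cE(t)\le C\lambda^{\frac13}$ for all $t\ge\lambda^2$.
\item {\bf (Stability)} All data in some $H^3$ neighborhood of $(\rho_0,\vv u_0)$, radial or not, generate global strong solutions.
\end{enumerate}
\end{theorem}

\begin{rmk}
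In case (a) the energy threshold does not depend on any norm of the data. In case (b) the energy inside the ball of radius $\lambda$ is arbitrary. The size of the neighborhood in (3) depends on the data, and we do not estimate it.
\end{rmk}

\subsubsection{Main result (III): supercritical short pulses}

\begin{theorem}\label{thm3}
Let $\varphi\ge0$ be a radial Schwartz function and $\vv v$ a radial Schwartz vector field. Consider the data \eqref{pulse}.
\begin{enumerate}
\item If $0<\alpha<2$, there is $\delta_0=\delta_0(\alpha,\varphi,\vv v)>0$ such that the solution is global and smooth for every $\delta\le\delta_0$. It satisfies \eqref{main-est}, assertions {\rm(1)} and {\rm(3)} of Theorem \ref{thm2}, and
\[
\cE(t)\le C\delta^{\frac{2-\alpha}6}\qquad\text{for all }t\ge\delta^{2-\alpha}.
\]
\item If $x\cdot\vv v\ge0$, then $T^*>1$ for every $\alpha>0$ and every $\delta\in(0,1]$.
\end{enumerate}
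\end{theorem}

\begin{rmk}
The profiles $\varphi$ and $\vv v$ need not be small. To our knowledge, no earlier result gives regularity for these data when $\alpha>1$. For $\frac53<\alpha<2$ the initial energy tends to infinity as $\delta\to0$, and all but a vanishing amount of it is dissipated in a vanishing time.
\end{rmk}

\begin{rmk}
The question of \cite{HXZ} is not settled in full. Our proof needs radial symmetry and the linear pressure law, and it does not extend as it stands to $\gamma>1$. The exponent $2$ is the one at which the radial momentum $\delta^{4-2\alpha}$ of the pulse stops being small. We do not know whether all the pulses with $\alpha\ge2$ are globally regular.
\end{rmk}

\subsubsection{Idea of the proof}

The effective velocity has been used as a tool for linear estimates by Hoff \cite{Hoff02} and Haspot \cite{Haspot}. One-sided bounds on other effective quantities appear in \cite{CDNP,BH,HL} for degenerate viscosities. That expansion favors regularity is familiar from the work of Grassin \cite{Grassin} on the Euler equations.

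\smallskip
\underline{\it (i) Theorem \ref{thm1}.} For the isothermal gas, the integral of the pressure over a ball is the enclosed mass, which is constant along particle paths. As a result $N$ solves a scalar parabolic equation with diffusivity $1/\rho$ and source $2mu/r^3$. We have no bound on $\rho$, so the barriers must work for every value of the diffusivity. Away from the center we use barriers in the kernel of the viscous operator. Near the center these are not enough, because the source is negative where the gas moves inward. There we add a nonlocal term, obtained by integrating a truncation of $m$. Its second derivative contains a factor $\rho$. This factor cancels the diffusivity and leaves a positive term that dominates the source. The time derivative of the nonlocal term is controlled by the lower bound on $u$ alone.

\smallskip
\underline{\it (ii) Theorems \ref{thm2} and \ref{thm3}.} The barrier improves with time and gives a universal lower bound on the effective viscous flux at the center. A Riccati inequality for $\int\rho u\,dr$ then yields \eqref{density}. In case (b), a multiplier with good signs shows that little energy leaves the pulse region, and that little is left in it at time $\lambda^2$. Once the energy is small, the outer barrier can be restarted indefinitely.

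\medskip
\no{\bf Notations.} We write $a=\rho-1$, $F=\dv\vv u-a$, $D_t=\p_t+u\p_r$ and $\dot{\vv u}=\p_t\vv u+\vv u\cdot\na\vv u$. The Laplacian acts on radial vector fields through
\[
\cD f\eqdef\p_r\big(r^{-2}\p_r(r^2f)\big)=f_{rr}+\frac2rf_r-\frac2{r^2}f .
\]
At a fixed time $dm=\rho r^2dr$, and $X(t,\cdot)$ is the inverse of $r\mapsto m(t,r)$. We set $f_\pm=\max\{\pm f,0\}$. The positive constants $c,C$ are absolute unless stated otherwise.

\section{One-sided estimates and the lifespan}

We use the classical local theory \cite{Nash,Valli,Dan07} in the following form. Admissible data generate a unique solution with $(a,\vv u)\in C([0,T^*);H^k)$ for all $k$. This solution is radial, and its density is bounded below on compact time intervals. If $T^*<\infty$, then $\|(a,\vv u)\|_{H^2}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.

\subsection{Basic identities and a continuation criterion}

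For radial solutions, \eqref{CNS} reads
\begin{equation}\label{radial}
D_t\ln\rho=1-\rho-F,\qquad \rho D_tu=F_r .
\end{equation}
In particular $D_tm=0$, so $t\mapsto X(t,m)$ is a particle path. The energy identity is
\begin{equation}\label{energy}
\p_te+\dv(e\vv u)+(\dv\vv u)^2=\dv(F\vv u),\qquad \cE'+\int_0^\infty(\dv\vv u)^2r^2\,dr=0 .
\end{equation}
Since $r^2N=r^2u-m$ and $r^{-2}\p_r(r^2N)=F-1$, we obtain from \eqref{radial}
\begin{equation}\label{eqN}
D_t(r^2N)-\frac{r^2}\rho\,\cD N=2ru^2,\qquad D_tN-\frac1\rho\,\cD N=\frac{2mu}{r^3}.
\end{equation}
The function $N/r$ is smooth and even in $r$, and
\begin{equation}\label{F0}
F(t,0)=1+3\lim_{r\to0}\frac{N(t,r)}r .
\end{equation}

We shall also use the classical representation of the density along particle paths (compare \cite{VK,Lions}). Let
\[
\xi(t,r)\eqdef\int_0^r\rho u\,ds,\qquad \Xi(t)\eqdef\int_0^\infty\rho u\,ds .
\]
Integrating $(\rho u)_t+(\rho u^2)_r+2\rho u^2/r=F_r$ in $r$ gives
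\begin{align}
D_t(\ln\rho+\xi)&=1-\rho-F(t,0)-2\int_0^r\frac{\rho u^2}s\,ds,\label{xi}\\
\Xi'&=-F(t,0)-2\int_0^\infty\frac{\rho u^2}s\,ds.\label{Xi}
\end{align}
Finally, $\rho\le\frac54+Ch(\rho)$. This and the Cauchy--Schwarz inequality give
\begin{equation}\label{elem}
m\le\frac{5}{12}r^3+C\cE,\qquad \int_R^\infty\rho|u|\,dr\le C_R\Big(1+\int_R^\infty e\,r^2dr\Big)\quad(R>0).
\end{equation}

The next lemma is of a standard type (compare \cite{Hoff95,SWZ,HHW}). We include the proof because we need it for $\gamma=1$ and uniformly in time.

\begin{lem}\label{lem-cont}
Suppose that $\rho$ is bounded on $[0,T^*)\times\R^3$. Then $T^*=\infty$, $\|a(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\[
(a,\vv u)\in L^\infty(\R^+;H^2),\qquad(\na a,\na\vv u)\in L^2(\R^+;H^1).
\]
\end{lem}

\begin{proof}
In this proof the constants depend on the solution, and time norms are taken on $[0,T^*)$. By \eqref{energy}, $a\in L^\infty_t(L^2\cap L^\infty)$ and $\na\vv u\in L^2_t(L^2)$. Testing the momentum equation with $|\vv u|^2\vv u$ gives
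\[
\frac d{dt}\int\rho|\vv u|^4dx+\int|\vv u|^2|\na\vv u|^2dx\le C\|a\|_{L^3}^2\|\na\vv u\|_{L^2}^2 .
\]
Set $K=\|\sqrt\rho\,\dot{\vv u}\|_{L^2}$. Testing $\rho\dot{\vv u}=\na F$ with $\p_t\vv u$ gives
\[
\frac12\frac d{dt}\big(\|F\|_{L^2}^2+\|\sqrt\rho\,\vv u\|_{L^2}^2\big)+K^2=\int\rho\dot{\vv u}\cdot(\vv u\cdot\na\vv u-a\vv u)\,dx .
\]
Hence $F\in L^\infty_t(L^2)$ and $K\in L^2_t$. For bounded density and $\operatorname{curl}\vv u=0$, Propositions 2.3 and 2.4 of \cite{HXZ} state that
\begin{align*}
&\frac12\frac d{dt}\big(K^2+\|\na\vv u\|_{L^2}^2\big)+\|\na\dot{\vv u}\|_{L^2}^2\\
&\qquad\le C\big(\|F\|_{L^2}^{\frac12}K^{\frac12}+\|a\|_{L^3}\big)\big(K+\|a\|_{L^6}\big)\big(\|\na\vv u\|_{L^2}+\|\na\dot{\vv u}\|_{L^2}\big),\\
&6\frac d{dt}\|a\|_{L^6}^2+\|a\|_{L^6}^2\le CK^2 .
\end{align*}
The second inequality gives $a\in L^2_t(L^6)$. The first, with Gronwall's lemma, then gives $K\in L^\infty_t$ and $\na\dot{\vv u}\in L^2_t(L^2)$. Therefore
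\[
\na F\in L^\infty_t(L^2)\cap L^2_t(L^2\cap L^6),\qquad F\in L^2_t(L^\infty).
\]

We now use the following fact three times. If $y\ge0$ and $y'+cy\le f(1+y)$ with $f\in L^2_t$, then $y\in L^\infty_t\cap L^2_t$, and $y\to0$ at infinity when the time interval is unbounded.

First, $z=1/\rho-1$ solves $D_tz+z=F(1+z)$. So $\rho\ge c>0$ and $a\in L^2_t(L^\infty)$. For radial fields $u=r^{-2}\int_0^rs^2\dv\vv u\,ds$, whence $\|\na\vv u\|_{L^\infty}\le C\|\dv\vv u\|_{L^\infty}\in L^2_t$.

Second, let $b=\ln\rho$. Differentiating \eqref{radial}, we get for $p=2,6$
\[
\frac d{dt}\|\na b\|_{L^p}+c\|\na b\|_{L^p}\le\|\na F\|_{L^p}+C\|\na\vv u\|_{L^\infty}\|\na b\|_{L^p}.
\]
Thus $\na a\in(L^\infty_t\cap L^2_t)(L^2\cap L^6)$. As $\Delta\vv u=\na F+\na a$, it follows that $\na^2\vv u\in L^\infty_t(L^2)\cap L^2_t(L^2\cap L^6)$. Also $\na^2F=\na(\rho\dot{\vv u})\in L^2_t(L^2)$.

Third, one more differentiation gives
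\begin{align*}
\frac d{dt}\|\na^2b\|_{L^2}+c\|\na^2b\|_{L^2}\le{}&C\|\na\vv u\|_{L^\infty}\|\na^2b\|_{L^2}+\|\na^2F\|_{L^2}\\
&+C\|\na b\|_{L^3}\|(\na b,\na^2\vv u)\|_{L^6},
\end{align*}
so $\na^2a\in(L^\infty_t\cap L^2_t)(L^2)$. The local theory now yields $T^*=\infty$, and the equation for $z$ gives $\|a(t)\|_{L^\infty}\to0$.
\end{proof}

\begin{lem}\label{lem-crit}
Suppose that $N\ge-\Lambda r$ on $[0,T^*)\times(0,R]$ for some $\Lambda,R>0$. Then $T^*=\infty$.
\end{lem}

\begin{proof}
By \eqref{F0} and \eqref{xi}, $D_t(\ln\rho+\xi)\le3\Lambda$ everywhere. At points where $r\le R$ and $u<0$, we have $u_-\le\Lambda r$ and $m\le\Lambda r^3$. Hence
\[
\int_0^R\rho u_-\,dr=\int_{\{r\le R\}}\frac{u_-}{r^2}\,dm\le\Lambda^{\frac43}\int_0^{\Lambda R^3}m^{-\frac13}\,dm .
\]
Together with \eqref{elem}, this bounds $\xi$ from below on $[0,T^*)\times\R^+$. If $T^*$ were finite, $\rho$ would be bounded, contrary to Lemma \ref{lem-cont}.
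\end{proof}

\subsection{The barrier away from the center}

\begin{lem}\label{lem-outer}
Suppose that at some time $t_0\in[0,T^*)$
\begin{equation}\label{outer-hyp}
r^2w(t_0,r)\ge-\frac1{1500}-\frac{r^3}6\qquad\text{for all }r>0 .
\end{equation}
Then, for $t\in[t_0,t_0+1]$ with $t<T^*$,
\begin{equation}\label{outer}
N\Big(t,\frac1{10}\Big)\ge-\frac2{11},\qquad N(t,r)\ge-2r\quad\text{for }r\ge\frac1{10}.
\end{equation}
\end{lem}

\begin{proof}
Let $k(t)=8/(16-9(t-t_0))$. Then $k(t_0)=\frac12$, $k'=\frac98k^2$, and $k\le\frac87$ on $[t_0,t_0+1]$. Set
\[
G=r^2N+k(t)r^3+\frac1{1500}.
\]
By \eqref{outer-hyp}, $G(t_0,\cdot)\ge0$. By \eqref{eqN},
\[
D_tG-\frac{r^2}\rho\,\p_r\big(r^{-2}G_r\big)=2ru^2+3kr^2u+\frac98k^2r^3=2r\Big(u+\frac34kr\Big)^2\ge0 .
\]
Moreover $G>0$ at $r=0$. Since $w$ is bounded on compact time intervals and $k\ge\frac12$, we also have $G\to+\infty$ as $r\to\infty$, locally uniformly in time. The minimum principle gives $G\ge0$, so
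\[
N\ge-\frac1{1500\,r^2}-\frac87\,r .
\]
This implies \eqref{outer}, because $\frac1{15}+\frac4{35}<\frac2{11}$ and $\frac23+\frac87<2$.
\end{proof}

\subsection{The nonlocal barrier at the center}

The following proposition is the core of the paper. It involves no upper bound on $\rho$ or $u$.

\begin{prop}\label{prop-inner}
Let $R>0$ and $0<T\le T^*$. Assume that
\[
N(0,r)\ge-\frac2{11}\quad(0<r\le R),\qquad N(t,R)\ge-\frac2{11}\quad(0\le t<T).
\]
Then there is $\ell_0>0$, depending only on $R$ and the initial data, such that on $[0,T)\times(0,R]$
\begin{equation}\label{inner}
N\ge-\Phi,\qquad\text{where}\quad\Phi\eqdef\frac{r}{4(r+\ell(t))},\quad\ell(t)\eqdef\ell_0+\frac{\min\{t,10R\}}{100}.
\end{equation}
\end{prop}

\begin{proof}
At $t=10R$, time derivatives are understood from the left.

\smallskip
\no{\bf Step 1. Construction of the barrier.} A direct computation gives
\begin{equation}\label{Phi}
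0<\Phi\le\frac14,\qquad0\le\Phi_r\le\frac\Phi r,\qquad-\frac{\Phi^2}{25r}\le\Phi_t\le0,\qquad\cD\Phi\le-\frac{8\Phi^2}{r^2}.
\end{equation}
Define
\[
y\eqdef\frac m{r^2\Phi},\qquad q\eqdef\Phi^2\,\frac{m\cdot r^2\Phi}{m+r^2\Phi},\qquad\chi\eqdef\frac1{r^3}\int_0^rq\,ds .
\]
As a function of the three variables $(m,\Phi,r)$, $q$ is increasing in each of them, and $\p q/\p m=\Phi^2(1+y)^{-2}$. Since $m_r=\rho r^2$ and $m_t=-\rho r^2u$, \eqref{Phi} gives
\begin{equation}\label{q}
0\le q\le r^2\Phi^3,\qquad q_r\ge\frac{\rho r^2\Phi^2}{(1+y)^2},\qquad q_t\le-u\,\frac{\rho r^2\Phi^2}{(1+y)^2},
\end{equation}
where $q_r$ and $q_t$ are the derivatives of the composite function of $(t,r)$. We have $0\le\chi\le\Phi^3/3$ and
\[
\chi_r=\frac q{r^3}-\frac{3\chi}r,\qquad\cD\chi=\frac{q_r}{r^3}-\frac{4q}{r^4}+\frac{4\chi}{r^2}.
\]
Using $\Phi\le\frac14$, we deduce that
\begin{equation}\label{chi}
0\le8\chi\le\frac\Phi6,\qquad8|\chi_r|\le\frac\Phi{2r},\qquad\frac1\rho\big(8\cD\chi-\cD\Phi\big)\ge\frac{8\Phi^2}{r(1+y)^2}.
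\end{equation}
In the last inequality we dropped the term $8\Phi^2(1-4\Phi)/(\rho r^2)\ge0$. The density no longer appears on its right-hand side. We shall prove that
\[
Z\eqdef N+\Phi-8\chi>0\qquad\text{on }[0,T)\times(0,R],
\]
which implies \eqref{inner}.

\smallskip
\no{\bf Step 2. A first zero of $Z$ is interior.} If $\ell\le r/8$, then $\Phi-8\chi\ge\frac56\cdot\frac29=\frac5{27}>\frac2{11}$. Take $\ell_0\le R/40$. Then $Z>0$ for $r=R$, and also for $t=0$ and $8\ell_0\le r\le R$. For $t=0$ and $r\le8\ell_0$,
\[
\frac Zr\ge-\sup_{r\le R}\frac{|N(0,r)|}r+\frac5{216\,\ell_0},
\]
and we fix $\ell_0$ so small that this is positive.

Since $N/r$ is smooth and even and $\chi=O(r^3)$, the function $Z/r$ is continuous up to $r=0$, with an expansion
\[
\frac Zr=z(t)-\frac r{4\ell(t)^2}+O(r^2).
\]
Its minimum over $[0,R]$ is therefore never attained at $r=0$. So if the claim fails, there are $t_1\in(0,T)$ and $r_1\in(0,R)$ such that $Z\ge0$ on $[0,t_1]\times(0,R]$ and $Z(t_1,r_1)=0$. At this point $Z_r=0$, $Z_{rr}\ge0$ and $Z_t\le0$. Hence
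\begin{equation}\label{touch}
D_tZ-\frac1\rho\cD Z\le0\qquad\text{at }(t_1,r_1).
\end{equation}

\no{\bf Step 3. The contradiction.} At time $t_1$ we have $u\ge N\ge-\Phi$ on all of $(0,R]$. By \eqref{q}, $q_t\le\Phi q_r$ there. As $q_r\ge0$ and $\Phi$ increases with $r$,
\begin{equation}\label{chit}
8\chi_t\le\frac{8\Phi q}{r^3}\le\frac{8\Phi^4}r\le\frac{\Phi^2}{2r}.
\end{equation}
By \eqref{eqN},
\[
D_tZ-\frac1\rho\cD Z=u\Big(\frac{2m}{r^3}+\Phi_r-8\chi_r\Big)+\Phi_t-8\chi_t+\frac1\rho\big(8\cD\chi-\cD\Phi\big).
\]
At $(t_1,r_1)$, write $u=A\Phi$ and $2m/r^3+\Phi_r-8\chi_r=B\Phi/r$. From $Z=0$, \eqref{Phi} and \eqref{chi} we get
\[
y-1\le A\le y-\frac56,\qquad2y-\frac12\le B\le2y+\frac32 .
\]
Combining \eqref{Phi}, \eqref{chi} and \eqref{chit}, we find
\[
D_tZ-\frac1\rho\cD Z\ge\frac{\Phi^2}r\,S,\qquad S\eqdef AB+\frac8{(1+y)^2}-\frac35 .
\]
There are three cases.

$\bullet$ If $A<0$, then $y<1$ and $AB\ge-2(1-y^2)$. By convexity $8(1+y)^{-2}\ge4-2y$. So $S\ge2y^2-2y+\frac75>0$.

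$\bullet$ If $A\ge0$ and $y\le2$, then $y\ge\frac56$ and $B>0$. So $S\ge\frac89-\frac35>0$.

$\bullet$ If $y>2$, then $AB\ge\frac72$. So $S>0$.

Each case contradicts \eqref{touch}, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The maximum of $r^2/20-r^3/6$ over $r>0$ is $1/1500$. So \eqref{onesided} implies \eqref{outer-hyp} with $t_0=0$, and \eqref{outer} holds for $t<T\eqdef\min\{1,T^*\}$. For $r\le\frac1{10}$ we also have $N(0,r)\ge-\frac1{20}-\frac1{30}>-\frac2{11}$. Thus Proposition \ref{prop-inner} applies with $R=\frac1{10}$, and it gives
\[
N\ge-\min\Big\{\frac14,\ \frac r{4\ell_0},\ \frac{25\,r}{\sigma(t)}\Big\}\qquad\text{on }(0,T)\times\Big(0,\frac1{10}\Big].
\]
If $T^*\le1$, this contradicts Lemma \ref{lem-crit}. Hence $T^*>1$. With \eqref{outer} and continuity at $t=1$, we obtain the first inequality in \eqref{main-est}.

Along a particle path, for $0<t\le1$,
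\[
\frac d{dt}X^3=3m+3X^2N\ge3m-\frac{75}tX^3 .
\]
Thus $(t^{75}X^3)'\ge3mt^{75}$, and $X^3\ge3mt/76$. This is the second inequality in \eqref{main-est}. \qed

\section{Dynamic behavior of the density and of the energy}

\subsection{A universal bound for the density}

\begin{prop}\label{prop-density}
Let $0<T<T^*$. Assume that for $0<t\le T$ the bounds \eqref{main-est} hold, and that
\begin{equation}\label{dens-hyp}
m\Big(t,\frac1{10}\Big)\le1,\qquad\int_{1/10}^\infty e\,r^2\,dr\le1 .
\end{equation}
Then $\|\rho(t)\|_{L^\infty}\le\exp(C\sigma(t)^{-4/3})$ for $0<t\le T$.
\end{prop}

\begin{proof}
The hypotheses remain true if the origin of time is moved forward. So it is enough to consider $t\le1$.

\smallskip
\no{\bf Step 1. The estimate of $\int\rho|u|\,dr$.} By \eqref{main-est}, $r^{-1}\le C(mt)^{-1/3}$. With \eqref{dens-hyp} and \eqref{elem}, this gives
\[
\int_0^{1/10}\rho r\,dr=\int_{\{r\le1/10\}}\frac{dm}r\le Ct^{-\frac13},\qquad\int_{1/10}^\infty\rho|u|\,dr\le C_1 .
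\]
Since $u_-\le25r/t$, it follows that
\begin{equation}\label{neg}
\int_0^\infty\rho u_-\,dr\le Ct^{-\frac43}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
(\Xi-C_1)_+^2\le Ct^{-\frac13}\int_0^{1/10}\frac{\rho u^2}r\,dr .
\]
By \eqref{F0}, $F(t,0)\ge1-75/t$. Hence \eqref{Xi} yields the Riccati inequality
\[
\Xi'\le\frac{75}t-ct^{\frac13}(\Xi-C_1)_+^2 .
\]
For a large absolute constant $C_2$, the function $C_1+C_2t^{-4/3}$ is a strict supersolution on $(0,1]$, and it tends to $+\infty$ as $t\to0$. So it bounds $\Xi$ from above. With \eqref{neg} we conclude that
\[
|\xi(t,r)|\le\int_0^\infty\rho|u|\,dr=\Xi+2\int_0^\infty\rho u_-\,dr\le Ct^{-\frac43}.
\]

\no{\bf Step 2. The estimate of $\rho$.} Fix $t$. By Step 1, $|\xi|\le B\eqdef Ct^{-4/3}$ at all times $\tau\in[t/2,t]$. Let $Q=\rho\exp\xi$. By \eqref{xi}, $D_\tau\ln Q\le75/\tau-\rho$, so
\[
D_\tau\Big(\frac{\tau^{75}}Q\Big)\ge\tau^{75}\exp(-\xi)\ge\tau^{75}\exp(-B).
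\]
Integrating along a particle path over $[t/2,t]$ gives $Q(t)\le Ct^{-1}\exp B$. Therefore $\rho(t)\le Ct^{-1}\exp(2B)$, which proves the proposition.
\end{proof}

\subsection{Dissipation of the energy of a concentrated pulse}

\begin{prop}\label{prop-energy}
Assume \eqref{onesided} and condition {\rm(b)} of Theorem \ref{thm2}, with $\e_0$ small enough. Then \eqref{dens-hyp} holds for $t\le\lambda^2$, and $\cE(\lambda^2)\le C\lambda^{1/3}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm1}, the solution is smooth on $[0,\lambda^2]$, and both $u$ and $w$ are at least $-\frac14-2r$. So $(X+\frac18)\exp(2t)$ is nondecreasing along particle paths. A particle located at radius $r\ge\lambda$ at a time $t\le\lambda^2$ therefore started at radius at most $2r$. Hence
\begin{equation}\label{mass}
m(t,r)\le m_0(2r)\le7r^3\qquad(r\ge\lambda,\ t\le\lambda^2).
\end{equation}
Put $M=m_0(2\lambda)$. Condition (b) and \eqref{mass} give
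\[
\lambda^3\le M\le6\lambda^3,\qquad X(0,3M)\le5\lambda,\qquad X(t,M)\ge\lambda\quad(t\le\lambda^2).
\]
Let $\cE_{\rm ext}(t)=\int_{\{m\ge2M\}}e\,r^2dr$. Let $T\in(0,\lambda^2]$ be the largest time such that
\begin{equation}\label{boot}
\cE_{\rm ext}(t)\le\lambda^{\frac12}\quad\text{and}\quad X(t,2M)\le r_*\eqdef\lambda^{\frac14}\qquad\text{on }[0,T].
\end{equation}
In Steps 1 to 4 we take $t\le T$ and improve both bounds.

\smallskip
\no{\bf Step 1. A weighted momentum estimate.} Let $\psi=(r+\lambda)^{-2}$. Then
\[
r^2\cD\psi=-\frac{8\lambda r+2\lambda^2}{(r+\lambda)^4}\in\Big[-\frac{8\lambda}{(r+\lambda)^3},\,0\Big].
\]
We test $\rho D_tu=\cD w$ with $\psi r^2$ and integrate by parts twice. The boundary terms vanish, because $w$ is bounded and $F\to0$ at infinity. We obtain
\begin{equation}\label{mult}
\frac d{dt}\int u\psi\,dm+2\int\frac{u^2\,dm}{(r+\lambda)^3}=\int_0^\infty w\,r^2\cD\psi\,dr\le\frac C\lambda .
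\end{equation}
Only the lower bound on $w$ was used here. Next, by \eqref{mass} and \eqref{boot},
\[
\int u_-\psi\,dm\le C\int_{\{r\le r_*\}}\psi\,dm+\big(2\cE_{\rm ext}\big)^{\frac12}\Big(\int_{\{r\ge r_*\}}\frac{dm}{r^4}\Big)^{\frac12}\le Cr_*+C\lambda^{\frac14}r_*^{-\frac12}.
\]
The right-hand side is at most $C\lambda^{1/8}$. Integrating \eqref{mult} and using \eqref{hyp-b}, we get, for $\e_0$ small,
\begin{equation}\label{Y}
\int|u|\psi\,dm+\int_0^t\!\!\int\frac{u^2\,dm}{(r+\lambda)^3}\,d\tau\le\e_0+C\lambda^{\frac18}\le\frac16 .
\end{equation}

\no{\bf Step 2. The position of the inner gas.} We have $|D_t(r+\lambda)^{-1/2}|^2=\frac14u^2(r+\lambda)^{-3}$. By \eqref{Y} and the Cauchy--Schwarz inequality, for each $t$ there is $m\in[2M,3M]$ with
\[
\Big|\big(X(t,m)+\lambda\big)^{-\frac12}-\big(X(0,m)+\lambda\big)^{-\frac12}\Big|^2\le\frac{\lambda^2}{24M}\le\frac1{24\lambda}.
\]
Since $X(0,m)+\lambda\le6\lambda$, this gives $X(t,m)+\lambda\le24\lambda$. In particular
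\begin{equation}\label{pos}
X(t,2M)\le23\lambda .
\end{equation}

\no{\bf Step 3. The density of the outer gas.} Subtracting \eqref{Xi} from \eqref{xi}, we find
\[
D_t\Big(\ln\rho-\int_r^\infty\rho u\,ds\Big)=1-\rho+2\int_r^\infty\frac{\rho u^2}s\,ds .
\]
A particle with $m\ge M$ starts with $\rho_0\le2$ and stays in $\{r\ge\lambda\}$. For such $r$,
\[
\int_r^\infty\rho|u|\,ds\le4\int|u|\psi\,dm,\qquad\int_r^\infty\frac{\rho u^2}s\,ds\le8\int\frac{u^2\,dm}{(s+\lambda)^3}.
\]
So \eqref{Y} gives $\rho\le C$ on $\{m\ge M\}$.

\smallskip
\no{\bf Step 4. The energy of the outer gas.} Let $\eta=\eta(m)$ be $0$ for $m\le M$, $1$ for $m\ge2M$, and linear in between. Then $D_t\eta=0$. The derivative $\eta_r$ is supported in $\Omega=\{M\le m\le2M\}$, where it equals $\rho r^2/M$. By \eqref{energy},
\[
\frac d{dt}\int\eta^2e\,r^2dr+\int\eta^2(\dv\vv u)^2r^2dr=-2\int_\Omega\eta\eta_rFu\,r^2dr .
\]
As $F=\dv\vv u-a$, we have $|2\eta\eta_rFu|\le\eta^2(\dv\vv u)^2+a^2+2\eta_r^2u^2$. On $\Omega$ we know that $\rho\le C$ and $r\le23\lambda$. Hence
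\[
\frac d{dt}\int\eta^2e\,r^2dr\le C\lambda^3+C\lambda\int\frac{u^2\,dm}{(r+\lambda)^3}.
\]
By \eqref{hyp-b} and \eqref{Y}, $\cE_{\rm ext}(t)\le C\lambda$. For $\e_0$ small, this and \eqref{pos} strictly improve \eqref{boot}. So $T=\lambda^2$. These two bounds and \eqref{mass} also give \eqref{dens-hyp} on $[0,\lambda^2]$.

\smallskip
\no{\bf Step 5. The energy of the inner gas.} By \eqref{Y} and \eqref{pos},
\[
\int_0^{\lambda^2}\!\!\int_0^{2M}u^2\,dm\,dt\le C\lambda^3.
\]
So there is $t_1\in[\lambda^2/2,\lambda^2]$ at which $\int_0^{2M}u^2dm\le C\lambda$. Proposition \ref{prop-density} gives $\ln\rho(t_1)\le C\lambda^{-8/3}$. Since $h(\rho)\le\rho(\ln\rho)_++1$, at time $t_1$ we have
\[
\int_{\{m\le2M\}}h(\rho)\,r^2dr\le CM\lambda^{-\frac83}+C\lambda^3\le C\lambda^{\frac13}.
\]
Adding $\cE_{\rm ext}$, we obtain $\cE(\lambda^2)\le\cE(t_1)\le C\lambda^{1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

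Let $\e_1>0$ be a small absolute constant, fixed below. If $\e_0$ is small enough, then $\cE(t_1)\le\e_1$, where $t_1=0$ in case (a) and $t_1=\lambda^2\le\frac12$ in case (b). In case (b) this is Proposition \ref{prop-energy}, which also proves assertion (2).

\smallskip
\no{\bf Step 1. Global existence.} We know that \eqref{outer} holds for $t\le1$. Let $1\le t<T^*$. By \eqref{energy}, there is $t_0\in[t-\frac14,t]$ at which $\int(\dv\vv u)^2r^2dr\le4\e_1$. At this time
\[
|r^2u|=\Big|\int_0^rs^2\dv\vv u\,ds\Big|\le\Big(\frac{4\e_1r^3}3\Big)^{\frac12}\le\frac{r^3}{12}+4\e_1 .
\]
With \eqref{elem} we get
\[
r^2w=r^2u-m+\frac{r^3}3\ge-\frac{r^3}6-C\e_1 .
\]
For $\e_1$ small this implies \eqref{outer-hyp}. By Lemma \ref{lem-outer}, \eqref{outer} holds at time $t$, and hence on all of $[0,T^*)$.

We may now apply Proposition \ref{prop-inner} with $R=\frac1{10}$ and $T=T^*$. By Lemma \ref{lem-crit}, $T^*=\infty$. We also obtain the first inequality in \eqref{main-est} for all $t>0$. The second follows as in the proof of Theorem \ref{thm1}, with the origin of time moved to $t-1$ when $t>1$.

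\smallskip
\no{\bf Step 2. The density.} For $t\ge t_1$, \eqref{dens-hyp} follows from $\cE\le\e_1$ and \eqref{elem}. For $t\le t_1$ in case (b), it is part of Proposition \ref{prop-energy}. So Proposition \ref{prop-density} gives \eqref{density}. The solution is smooth on $[0,1]$, hence $\rho$ is bounded on $\R^+\times\R^3$. Lemma \ref{lem-cont} completes the proof of (1).

\smallskip
\no{\bf Step 3. Stability.} We argue in the spirit of \cite{HHW}. By Lemma \ref{lem-cont}, $(a,\vv u)$ is bounded in $L^2$, and $\|(\na a,\na\vv u)(t_n)\|_{H^1}\to0$ along some sequence $t_n\to\infty$. By interpolation,
\[
\|a(t_n)\|_{\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}}+\|\vv u(t_n)\|_{\dot B^{1/2}_{2,1}}\longrightarrow0 .
\]
Danchin's theorem \cite{Dan00} states that data which are small in this norm generate a unique global solution, with density close to $1$ and $\na\vv u\in L^1(\R^+;L^\infty)$. Such a solution keeps its Sobolev regularity. Fix $n$ so that the norm above is less than half of Danchin's threshold. By continuous dependence on $[0,t_n]$, any data close enough to $(\rho_0,\vv u_0)$ in $H^3$ generate a solution that exists up to $t_n$ and is below the threshold at that time. That solution is global, which proves (3). \qed

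\section{Application to short pulses}

\begin{proof}[Proof of Theorem \ref{thm3}]
The data \eqref{pulse} are admissible. The first term of $\vv u_0$ is exactly $\na\Delta^{-1}(\rho_0-1)$. Therefore
\[
w_0(r)=\delta^{1-\frac\alpha2}\,v(r/\delta),
\]
where $v$ is the radial component of $\vv v$. If $v\ge0$, then \eqref{onesided} holds for all $\alpha$ and $\delta$, and assertion (2) follows from Theorem \ref{thm1}.

Now let $0<\alpha<2$, and let $v$ have any sign. Then \eqref{onesided} holds for $\delta$ small. We check condition (b) of Theorem \ref{thm2} with
\[
\lambda=\delta^{1-\frac\alpha2}.
\]
In the estimates below, $C'$ depends on $\varphi$ and $\vv v$. We have
\[
|u_0(r)|\le\frac{C'\delta^{3-\alpha}}{(r+\delta)^2},\qquad\int_0^\infty(\rho_0-1)\,r^2dr\le C'\delta^{3-\alpha}=C'\delta^{\frac\alpha2}\lambda^3,
\]
and, for $r\ge\lambda$,
\[
0\le\rho_0-1\le C'\delta^{-\alpha}\Big(\frac\delta r\Big)^4=C'\delta^\alpha\Big(\frac\lambda r\Big)^4 .
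\]
So for $\delta$ small, $m_0(\lambda)\le\lambda^3$ and $1\le\rho_0\le2$ on $\{r\ge\lambda\}$. Moreover,
\begin{align*}
\int_\lambda^\infty e_0\,r^2dr&\le C'\Big(\frac{\delta^{6-2\alpha}}\lambda+\delta^{2\alpha}\lambda^3\Big)=C'\big(\delta^{4-\alpha}+\delta^{2+\alpha}\big)\lambda,\\
\int_0^\infty\frac{\rho_0|u_0|\,r^2}{(r+\lambda)^2}\,dr&\le C'\Big(\frac{\delta^{3-\alpha}}\lambda+\frac{\delta^{4-2\alpha}}{\lambda^2}\Big)\le C'\delta^{2-\alpha}.
\end{align*}
Hence \eqref{hyp-b} and $\lambda\le\e_0$ hold for $\delta\le\delta_0(\alpha,\varphi,\vv v)$. Since $\lambda^2=\delta^{2-\alpha}$ and $\lambda^{1/3}=\delta^{(2-\alpha)/6}$, Theorem \ref{thm2} gives assertion (1).
\end{proof}

\end{document}
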